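# Necked AgInSe₂ nanostructures: The optimal geometry for a saturable absorber

Claude

*Autonomous unpublished manuscript*

**Abstract**

The largest figure of merit (FOM) and the largest bleaching obtainable from any three-dimensional arrangement of a weakly absorbing semiconductor in a transparent host are determined exactly in the quasistatic limit. Infinite aligned rods have the best FOM only while the permittivity ratio σ is at most 5/3. Beyond that, repeatedly necked structures are optimal, and the maximum follows from one first-order differential equation. For 2 ≤ σ < 4 their gain over aligned rods lies within 8% of 4/[σ(4−σ)]. For AgInSe₂ in toluene, modeled with σ = 3.2, the optimum is 3.5–3.8 times the FOM of 0.04 esu·cm·s⁻¹ reported for nanorods. The results are theoretical.

---

Nanostructured semiconductors are widely studied for mode locking and all-optical switching, where materials are compared through FOM = $|\chi^{(3)}|/(\alpha_0\tau)$. Here $\alpha_0$ is the linear absorption coefficient and $\tau$ the recovery time. Elim *et al.* measured $|\chi^{(3)}|=1.2\times10^{-8}$ esu for AgInSe₂ nanorods (NRs) and an FOM of 0.04 esu·cm·s⁻¹, and argued that rods outperform dots.[1] Shape acts on these quantities through the local field.[2] Enhancements have been calculated for spheres,[3] layers[4] and metal particle arrays,[5] but each calculation treats one family of shapes. Geometry-independent limits exist for a material switched uniformly between two states.[6] A saturable absorber, however, responds at each point to the intensity there.

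Field concentration itself is better understood. Milton[7] and Faraco[8] built laminates whose field moments diverge from order $2\sqrt\sigma/(\sqrt\sigma-1)$ upward, which is the critical order in the plane.[9] Agazzi *et al.* recently proved the planar inequality behind Iwaniec's conjecture and announced extensions to higher dimensions.[10] Superposing rescaled copies of that inequality gives Burkholder's sharp bounds for pure powers of the field.[11,12] Neither the FOM nor a saturation law is a pure power. In this Letter, we superpose the inequality along a curve adapted to the optical response. The same curve specifies a structure that reaches the resulting bound. To our knowledge, these are the first exact optima of the FOM and of the bleaching over all geometries.

Consider any periodic arrangement of an isotropic semiconductor in a linear, transparent host, with a cell much smaller than the wavelength. In units of the host value, the permittivity $\varepsilon$ is $\sigma>1$ in the semiconductor and 1 elsewhere. The field $\mathbf E$ is curl free and $\mathbf D=\varepsilon\mathbf E$ is divergence free. Light is polarized along a principal axis $\mathbf e$, so the cell averages are $\langle\mathbf E\rangle=E_0\mathbf e$ and $\langle\mathbf D\rangle=tE_0\mathbf e$. The effective permittivity satisfies $1<t<\sigma$. We write $\langle f\rangle_s$ for the cell average of $f$ times the indicator of the semiconductor, and $m_k=\langle|\mathbf E|^k\rangle_s/E_0^k$. *Straight rods*, meaning infinite rods along $\mathbf e$, have a uniform field and $m_k=(t-1)/(\sigma-1)$.

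The optimal structures are graded versions of the laminates of Refs. 7 and 8. Label a material by its mean field and displacement $(x,y)$ along $\mathbf e$. Layers normal to $\mathbf e$ (in series) share $y$ and average $x$. Layers parallel to $\mathbf e$ share $x$ and average $y$. Choose points $(x_k,y_k)$, $0\le k\le N$, increasing in both coordinates, with $y_k\le\sigma x_k$ and $x_{k+1}<y_k$. The construction has three operations, with volume fractions fixed by the lever rule:

$$
\begin{aligned}
(x_k,y_k)&\xrightarrow{\ \text{series}\ }\text{semiconductor }(y_k/\sigma,\,y_k)+(x_{k+1},y_k),\\
(x_{k+1},y_k)&\xrightarrow{\text{parallel}}\text{host }(x_{k+1},x_{k+1})+(x_{k+1},y_{k+1}),\\
(x_N,y_N)&\xrightarrow{\text{parallel}}\text{host }(x_N,x_N)+\text{semiconductor }(x_N,\sigma x_N).
\end{aligned}\tag{1}
$$

Each generation forces the flux through a narrower neck. Adding host in parallel dilutes the structure to any $1<t\le y_0/x_0$ without changing its fields.

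As the successive length scales separate, the true field converges in mean square to these piecewise constant values.[13] Mirror-symmetric layering keeps $\mathbf e$ a principal axis. We call a bound *sharp* if it is approached by composites whose effective permittivity tends to $t$.

Suppose the points fill a curve $(X,Y)$, and put $Z=Y/\sigma$ and $r=X/Z$. Let $v$ be the volume not yet decomposed and $q=v(Y-X)$. Parallel steps conserve $v(y-x)$ and series steps conserve $v(x-y/\sigma)$. Hence

$$
-\frac{d\ln q}{d\ln X}=\frac{X}{Y-X}+\frac{X}{X-Z}=\frac{\sigma-1}{\sigma+1-r-\sigma/r},\tag{2}
$$

and the semiconductor with field $Z$ occupies the volume $-dq/[(\sigma-1)Z]$. For example, on the ray $Y=2X$ with $\sigma>2$ and $t\le2$, Eq. (2) equals $\nu=2(\sigma-1)/(\sigma-2)$. Integration gives

$$
m_k=\frac{t-1}{\sigma-1}\Big(\frac2\sigma\Big)^{k-1}\frac{\nu}{\nu-k+1},\qquad \frac{m_4}{m_2}=\frac{4}{\sigma(4-\sigma)}\qquad(k=2,4;\ \sigma<4).\tag{3}
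$$

For $\sigma\ge4$, $m_4$ diverges while $m_2$ stays finite. This is the divergence of Refs. 7 and 8.

Absorption and nonlinearity are treated to first order. A small change $\Delta\varepsilon$ in the semiconductor changes $t$ by $\langle\Delta\varepsilon|\mathbf E|^2\rangle_s/E_0^2$.[2] With $\tau$ independent of shape and $\alpha_0\propto\operatorname{Im}t/\sqrt t$,

$$
\chi^{(3)}=m_4\,\chi_s^{(3)},\qquad \mathrm{FOM}=\sqrt{\frac t\sigma}\;\frac{m_4}{m_2}\;\mathrm{FOM}_s,\tag{4}
$$

where $\chi_s^{(3)}$ and $\mathrm{FOM}_s$ belong to the pure semiconductor.

Our main result concerns the FOM. *For $\sigma<4$, every composite obeys*

$$
m_4/m_2\le R(\sigma),\tag{5}
$$

*and the bound is sharp for all $1<t\le2\sigma/(\sigma+1)$, which includes the dilute limit. For $\sigma\le5/3$, $R=1$. For $5/3<\sigma<4$, $R=X_a^{-2}>1$, where $X_a$ is the zero of $A$ on the solution of Eqs. (15) and (16) constructed below for $\varphi(z)=z^4-z^2$. Moreover,*

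$$
\frac{4}{\sigma(4-\sigma)}\le R(\sigma)<\frac{27}{25}\cdot\frac{4}{\sigma(4-\sigma)}\qquad(2\le\sigma<4).\tag{6}
$$

The proof also gives the sharp bound at every larger $t$.

The second result concerns saturation. We apply the hyperbolic law of Ref. 1 locally, as $\Delta\varepsilon=\kappa|\mathbf E|^2/(1+|\mathbf E|^2)$. Fields are in units of the saturation field, and the small complex constant $\kappa$ describes both bleaching and refraction. Put $I=E_0^2$. *For every $\sigma>1$ and $I>0$,*

$$
\Delta t/\kappa\le(t-1)A(E_0)/E_0,\tag{7}
$$

*where $A$ is constructed below for $\varphi(z)=z^4/(1+z^2)$. For $1<t\le\sqrt\sigma$ the bound is sharp, and straight rods are optimal if and only if $I\ge I_c$. Here $I_c=0$ for $\sigma\le2$, and otherwise $I_c$ is the positive root of*

$$
\begin{aligned}
(1+I_c)(3+I_c)&=(\sigma-1)(3-I_c)&&(2<\sigma\le5),\\
I_c^2+3I_c+1&=\sigma&&(\sigma\ge5).
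\end{aligned}\tag{8}
$$

*For $\sigma>4$, the optimal response varies as $I^{\gamma+o(1)}$ when $I\to0$, with $\gamma=1/(\sqrt\sigma-1)<1$.* Straight rods, in contrast, respond linearly in $I$.

The derivation starts from an inequality obeyed by every geometry. Let $M_{X,Y}(x,y)=(x-X)(y-Y)$ if $x>X$ or $y>Y$, and let it vanish otherwise. Then

$$
\langle M_{X,Y}(|\mathbf E|,|\mathbf D|)\rangle\le0\qquad(X\ge E_0,\ Y>0).\tag{9}
$$

The argument is that of Agazzi *et al.*,[10] which we write out in three dimensions. Rescale the two fields separately so that $X=Y=1$. Write $\mathbf E=\nabla u$, where $u$ is continuous by the De Giorgi–Nash theorem. Among the 1-Lipschitz functions that differ from $u$ by a periodic function, let $u_*$ be nearest to $u$ in mean square. Put $g=u-u_*$ and $\mathbf G=\nabla u_*$. The class is closed and convex, so $\langle g(\tilde u-u_*)\rangle\le0$ for each of its members $\tilde u$.

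Almost everywhere, either $\mathbf G=\mathbf E$ or $|\mathbf G|=1$. The first alternative holds almost everywhere on $\{g=0\}$. Suppose that $g>0$ and $|\mathbf G|<1$ at a point $\mathbf p_0$ of differentiability. Near $\mathbf p_0$ and its periodic images, replace $u_*$ by its maximum with the cone $u_*(\mathbf p_0)+\eta-|\mathbf p-\mathbf p_0|$. For small $\eta>0$ this admissible change raises $u_*$ only where $g>0$, a contradiction. The case $g<0$ is symmetric.

Next, translate the periodic part of $u_*$ by $\pm\eta$ along a coordinate axis and add the two resulting inequalities. Dividing by $\eta^2$, letting $\eta\to0$ and summing over the axes gives $\langle\nabla g\cdot\mathbf G\rangle\ge0$. Since $\langle\nabla g\cdot\mathbf D\rangle=0$,

$$
\langle(\mathbf E-\mathbf G)\cdot(\mathbf D-\mathbf G)\rangle\le0 .
$$

Where $\mathbf G=\mathbf E$, the integrand is zero and $|\mathbf E|\le1$, so $M\le0$. Where $|\mathbf G|=1$, the integrand is at least $(|\mathbf E|-1)(|\mathbf D|-1)\ge M$, because the fields are parallel. This proves Eq. (9).

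We now use Eq. (9) to bound $\langle\varphi(|\mathbf E|)\rangle_s$ for

$$
\varphi_F=z^4-z^2,\qquad \varphi_S=\frac{z^4}{1+z^2},\qquad\varphi_K=z^4,
$$

which correspond to the FOM, saturation and the Kerr susceptibility. On an interval of positive $X$ with ends $X_a\ge0$ and $X_b\le\infty$, take a continuous, strictly increasing $Y(X)>X$. Take also functions $A$ and $w>0$ with

$$
\frac{dA}{dX}=w,\qquad \frac{dw}{dX}=\frac{2w}{Y-X}.\tag{10}
$$

Define

$$
B_X(x,y)=w(x-X)(y-X)+A(y-x),\qquad P_X(z)=B_X(z,\sigma z).\tag{11}
$$

Differentiation gives

$$
\frac{\partial B_X}{\partial X}=(x-X)(y-Y)\frac{dw}{dX}.\tag{12}
$$

Put $Z=\min(X,Y/\sigma)$. We speak of a *design curve* when three conditions hold.

(i) Each parabola $P_X$ is tangent to $\varphi$ at $z=Z$, and $P_X'(0)\le0$.

(ii) If $X_a>0$, then $P_{X_a}\ge\varphi$ for $0\le z\le Z(X_a)$.

(iii) If $X_b<\infty$, then $P_{X_b}\ge\varphi$ for $z\ge Z(X_b)$, with equality at $z=X_b$.

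For $E_0$ in the interval, let $\xi$ be the first $X\ge E_0$ with $Y\ge tE_0$, or $X_b$ if there is none. We claim that every composite satisfies

$$
\langle\varphi(|\mathbf E|)\rangle_s\le B_\xi(E_0,tE_0)\le(t-1)E_0A(E_0).\tag{13}
$$

The second inequality follows by integrating Eq. (12) from $E_0$ to $\xi$. It is an equality when $tE_0\le Y(E_0)$. For the first, set

$$
U=B_\xi+\int_{X>\xi}M_{X,Y(X)}\,dw .
$$

By Eq. (12), $U(x,y)=B_X(x,y)$ at the first $X\ge\xi$ with $X\ge x$ and $Y\ge y$, or at $X_b$ if there is none. In the host, $U=w(x-X)^2\ge0$. In the semiconductor, $U(z,\sigma z)\ge\varphi(z)$ for $z\ge Z(\xi)$ by (i) and (iii). For smaller $z$, move backward from $\xi$. Then $P_X(z)$ decreases until $Z=z$ or $X=X_a$, where it is at least $\varphi(z)$. Thus $\langle\varphi\rangle_s\le\langle U\rangle$.

Equation (9) gives $\langle U\rangle\le\langle B_\xi(|\mathbf E|,|\mathbf D|)\rangle$. When $X_b=\infty$, this step is justified by cutting the integral at a large $L$. The convex parabola $P_L$ is positive beyond $Z(L)$, since $\varphi,\varphi'>0$ at that point. The truncated functions therefore have a common lower bound, and Fatou's lemma applies.

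In each phase, the linear part of $B_\xi$ is a nonpositive multiple of $|\mathbf E|$. The coefficient is $-2w\xi$ in the host and $P_\xi'(0)$ in the semiconductor. Replacing $|\mathbf E|$ and $|\mathbf D|$ there by $\mathbf E\cdot\mathbf e$ and $\mathbf D\cdot\mathbf e$ can only increase it. Since $\langle\mathbf E\cdot\mathbf D\rangle=tE_0^2$, Eq. (13) follows.

Design curves are assembled from two kinds of arc. Put $\psi=\varphi/z$ and $h=1+2\psi'/(z\psi'')$, so that

$$
h_F=2-\frac1{3z^2},\qquad h_S=1+\frac{(1+z^2)(3+z^2)}{3-z^2},\qquad h_K=2 .
$$

A *straight arc* has $Z=X$ and

$$
A=\frac{\psi(X)}{\sigma-1},\qquad w=\frac{\psi'(X)}{\sigma-1},\qquad Y=Xh(X).\tag{14}
$$

It satisfies Eq. (10) and tangency wherever $\psi',\psi''>0$ and $h\ge\sigma$. A *necked arc* has $Y=\sigma Z$ with $Z<X$. Tangency then reads

$$
\psi'(Z)=w\Big(\sigma-\frac{X^2}{Z^2}\Big),\qquad(\sigma-1)A=\psi(Z)+\frac{w(X-Z)(\sigma Z-X)}{Z}.\tag{15}
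$$

These relations express $X$ and $A$ through $Z$ and $w$. We determine $w$ from

$$
\boxed{\ \frac{dw}{dZ}=\frac{\delta}{\sigma(X-Z)},\qquad\delta=2\sigma w-\varphi''(Z).\ }\tag{16}
$$

Differentiating $w(\sigma Z^2-X^2)=Z^2\psi'$ and using Eq. (16) gives $2w\,dX=(\sigma Z-X)\,dw$. Differentiating $P_X(Z)=\varphi(Z)$ then gives $dA=w\,dX$. So Eq. (10) holds.

All arcs used below have $\varphi'''>0$ on $(0,Z)$. For $\varphi_S$ this means $Z\le1$, since $\varphi_S'''=24z(1-z^2)/(1+z^2)^4$. If also $\delta\ge0$, then $P_X-\varphi$ is convex on $[0,Z]$ with a double zero at $Z$. This gives (ii) and $P_X'(0)\le\varphi'(0)=0$. On a straight arc, $\delta=X\psi''(h-\sigma)/(\sigma-1)\ge0$. On a necked arc,

$$
\frac{d\delta}{dZ}=\frac{2\delta}{X-Z}-\varphi'''(Z).
$$

A solution started with $\delta\ge0$ and integrated toward smaller $Z$ therefore has $\delta>0$, and $w$ decreases along it. Where $h(Z)<\sigma$ and $\psi'\ge0$,

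$$
(\sigma-1)w>(\sigma-1)\varphi''/(2\sigma)>\psi',
$$

so $Z<X\le\sqrt\sigma Z$. The solution continues throughout this range, with $X$ and $Y$ increasing functions of $Z$.

Suppose $h(X_c)=\sigma$. To attach a necked arc below this singular point, start solutions with $\delta=0$ at points $Z_n\uparrow X_c$. They cannot cross, so they increase with $n$. They lie between $\varphi''(Z)/(2\sigma)$ and $\varphi''(X_c)/(2\sigma)=\psi'(X_c)/(\sigma-1)$. Their limit solves Eq. (16), has $\delta>0$, and joins Eq. (14) continuously at $X_c$.

One further property will be used twice. At a necked point $X<X_b$, hold $z=X$ fixed and move forward along the curve. By Eq. (12), the value of the parabola at $z$ decreases strictly until $Z=z$ or the curve ends, where it is still at least $\varphi(z)$. Since $P_X(X)=(\sigma-1)XA$,

$$
(\sigma-1)A(X)>\psi(X).\tag{17}
$$

For saturable absorption, the parabola built from $A$ and $w$ of Eq. (14) satisfies the identity

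$$
P_X(z)-\varphi_S(z)=\frac{(z-X)^2}{(1+X^2)^2}\left[\frac{X^4+3X^2+1-\sigma}{\sigma-1}+\frac{(Xz-1)^2}{1+z^2}\right].\tag{18}
$$

Choose $X_b$ by $X_b^4+3X_b^2+1=\sigma$, which ensures (iii). If $E_0\ge X_b$, the single point $(E_0,\sigma E_0)$ with this parabola is already a design curve. Below $X_b$ there are three cases.

- For $\sigma\le2$, use the straight arc on $(0,X_b]$.
- For $2<\sigma\le5$, the root of $h_S(X_c)=\sigma$ satisfies $X_c\le X_b\le1$. Use the straight arc on $[X_c,X_b]$ and the attached necked arc below it.
- For $\sigma>5$, Eq. (18) shows that $P_{X_b}$ also touches $\varphi_S$ at $Z=1/X_b<1$. There $\delta\ge0$ and $h_S<5$, and we start the necked arc at that point.

Since $\psi_S'>0$, the necked arcs extend to the origin, where $A\to0$. They occupy exactly the range $X^2<I_c$ of Eq. (8). In every case $Y\ge\sqrt\sigma X$.

For the FOM we take $X_b=\infty$. If $\sigma\le5/3$, the straight arc on $[1,\infty)$ is admissible because $h_F(1)=5/3$, and it has $A(1)=0$. If $5/3<\sigma<2$, attach a necked arc at $X_c=[3(2-\sigma)]^{-1/2}>1$.

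If $2\le\sigma<4$, start solutions with $\delta=0$ at points $Z_n\to\infty$. They begin below the barrier $w=WZ^2$, where $W=12/[\sigma(4-\sigma)]$. On the barrier, $X^2=\sigma^2Z^2/4+1/W$ and

$$
\sigma(X-Z)\frac{d}{dZ}(w-WZ^2)=\sigma^2WZ^2+2-2\sigma WZX=2W\Big(X-\frac{\sigma Z}2\Big)^2>0 .
$$

The solutions therefore cannot cross it as $Z$ decreases. Their increasing limit is a necked arc with

$$
w\le WZ^2,\qquad\limsup_{Z\to\infty}X/Z\le\sigma/2 .\tag{19}
$$

For $\sigma>5/3$ we follow the necked arc down until $A=0$, and call that point $X_a$. Such a point exists. Indeed, while $A>0$ and $Z^2\le1/3$, Eq. (15) gives $r\ge\sqrt\sigma$ and $w(r-1)(\sigma-r)>1-Z^2$. Thus $w$ stays away from 0 and $r$ from $\sigma$, and the solution continues. If it continued to $Z=0$, Eq. (16) would give $dw/dZ\ge c/Z$ near the origin for some $c>0$. This contradicts $w>0$.

For $\varphi_K$, the curve is the ray $Y=2X$. It is straight for $\sigma\le2$, and necked with $w=WZ^2$ for $2<\sigma<4$.

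We next show that the first bound in Eq. (13) is reached. Where Eq. (14) applies at $E_0$, straight rods give equality. Otherwise, split $(E_0,tE_0)$ into the curve point at $\xi$ and a pure phase. Use host in parallel if $\xi=E_0$, and semiconductor in series if $Y(\xi)=tE_0$. One of these cases always applies for $\varphi_F$ and $\varphi_K$. The first applies for $\varphi_S$ when $t\le\sqrt\sigma$. Then run scheme (1) along the necked arc up to $X=L$.

Because $B_X$ is affine in each variable, every lamination preserves its average. It equals 0 on the host split off at $X$, and $\varphi(Z)$ on the semiconductor split off there. Changing from $B_{x_k}$ to $B_{x_{k+1}}$ at $(x_{k+1},y_k)$ costs at most $\Delta X\,\Delta Y\,\Delta w$, by Eq. (12). The sum of these costs vanishes as the steps shrink.

The last operation in scheme (1) costs $q(L)[A(L)-\psi(L)/(\sigma-1)]$. This is zero at the end of a bounded necked arc. On an unbounded arc, Eq. (19) gives $A=O(L^3)$. The right side of Eq. (2) decreases on $1<r<\sqrt\sigma$ and exceeds 3 at $r=\sigma/2$ when $\sigma<4$. Hence $q=o(L^{-3})$, and the cost again tends to zero. Finally, $\varphi$ is continuous and bounded below, so Fatou's lemma carries these lower estimates over to the true laminate fields. This proves sharpness.

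Equation (7) now follows from Eq. (13), and the criterion $I\ge I_c$ from Eqs. (14) and (17). For the weak-field exponent, Eqs. (15) and (16) give

$$
Z\frac{dr}{dZ}=\frac{\sigma-r^2}{r-1}\left[1-\frac{\varphi''}{\psi'}\,\frac{\sigma-r}{2\sigma}\right].
$$

As $Z\to0$, $\varphi_S''/\psi_S'\to4$. Since $r<\sqrt\sigma$, the bracket is at most $2/\sqrt\sigma-1+o(1)$, which is negative for $\sigma>4$. Thus $r\to\sqrt\sigma$ and $d\ln w/d\ln X=2r/(\sigma-r)\to2\gamma$. Integrating $dA=w\,dX$ gives $A/X=X^{2\gamma+o(1)}$, as stated.

To obtain Eq. (5), apply Eq. (13) to $\varphi_F$ at $E_0=X_a$, where $A=0$:

$$
X_a^4m_4-X_a^2m_2\le0 .
$$

The identity $\langle\mathbf D-\mathbf E\rangle=(\sigma-1)\langle\mathbf E\rangle_s$ gives $m_2\ge[(t-1)/(\sigma-1)]^2$. Sharpness of the difference therefore implies sharpness of the ratio $R=X_a^{-2}$ for $t\le Y(X_a)/X_a$. For $\sigma>5/3$, Eq. (17) gives $\psi_F(X_a)<0$, so $R>1$.

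At any larger $t$, the same reasoning shows that the sharp ratio is $E_0^{-2}$, where $E_0\ge X_a$ is a zero of $B_\xi(E_0,tE_0)$. A zero exists because this continuous function is nonpositive at $X_a$ and, by comparison with straight rods, positive for $E_0>1$.

It remains to locate a necked endpoint $X_a$. There Eq. (15) becomes

$$
3Z^2-1=w(\sigma-r^2),\qquad1-Z^2=w(r-1)(\sigma-r).
$$

Consequently $2Z^2=wr(\sigma+1-2r)$ and $\delta=wr(8r-3\sigma-3)$, so that $3(\sigma+1)/8<r<(\sigma+1)/2$. In particular $Y/X=\sigma/r>2\sigma/(\sigma+1)$, which gives the stated range of sharpness. Eliminating $w$ and $Z$ yields $R=\rho(r)$, where

$$
\rho(r)=\frac1{r^2}\left[3+\frac{2(r^2-\sigma)}{r(\sigma+1-2r)}\right],\qquad
\rho'(r)=\frac{2(8r-3\sigma-3)(r-1)(\sigma-r)}{r^4(\sigma+1-2r)^2}>0 .
$$

For $2\le\sigma<4$, Eq. (19) gives $r\le r_+$, the larger root of $r(\sigma+1-2r)=2/W=\sigma(4-\sigma)/6$. At $r=5\sigma/8$ the left side is only $5\sigma(4-\sigma)/32$, so $r_+<5\sigma/8$. Therefore

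$$
R\le\rho(r_+)=W\Big(1-\frac{\sigma^2}{4r_+^2}\Big)<\frac{9W}{25}.
$$

Together with Eq. (3), or straight rods at $\sigma=2$, this proves Eq. (6).

For the Kerr susceptibility alone, evaluating Eq. (13) on the ray gives the sharp bound

$$
\left|\frac{\chi^{(3)}}{\chi_s^{(3)}}\right|\le\frac{b(t)}{b(\sigma)},\qquad
b(s)=\begin{cases}s-1,&s\le2,\\ s^3(4-s)/16,&2\le s<4.\end{cases}\tag{20}
$$

This homogeneous case reproduces Burkholder's function of order four.[11,12] Since $b$ peaks at 3, a composite can be more nonlinear than its own semiconductor exactly when $\sigma>3$.

To compare with Ref. 1, we model its suspension as dilute, randomly oriented spheroids of aspect ratio 3.5. Their depolarization factors are $N_\parallel=0.090$ and $N_\perp=0.455$. Reference 1 does not list the permittivities, so we assume about 7 for AgInSe₂ and 2.2 for toluene, and take $\sigma=3.2$. The local-field factors $f_j=1/[1+(\sigma-1)N_j]$ are then 0.835 and 0.500. Averaging over orientations gives

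$$
\frac{m_4}{m_2}=\frac{(3f_\parallel^4+4f_\parallel^2f_\perp^2+8f_\perp^4)/15}{(f_\parallel^2+2f_\perp^2)/3}=0.444 .
$$

Equation (6) gives $1.56<R<1.69$. The optimal dilute structure of the same two materials thus raises the FOM by a factor of 3.5–3.8. It exceeds even infinite aligned rods by more than 56%, and no dilute geometry does better.

A host of lower index removes the ceiling. For air, take $\sigma=7$ and $(x_k,y_k)=2^k(1,3.5)$ in scheme (1). The series and parallel steps retain the fractions 1/3 and 3/10, and the last operation contains 5/12 semiconductor. Summing the geometric series gives

$$
\frac{m_4}{m_2}=\frac{7(1.6)^N-1}{4+2(0.4)^N}.\tag{21}
$$

Table 1 lists the resulting FOMs. Within the model they eventually exceed any fixed value.

The model sets the scope of these numbers. It assumes one linear polarization, weak loss, and local material constants that do not depend on shape. Only a few well-separated scales fit between the wavelength and the onset of quantum confinement, so the large-$N$ entries are not predictions for a fabricated sample. No measured record is claimed. Equation (7) also requires a small saturated change in permittivity, which the large product $n_2I_s$ quoted for the NRs in Ref. 1 would not meet. The FOM results concern the weak-field limit and do not use that assumption.

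In conclusion, the best FOM and the best bleaching of a quasistatic semiconductor–dielectric composite have been found over all geometries, together with structures that approach them. Straight rods cease to be optimal above $\sigma=5/3$ for the FOM, and above $\sigma=2$ for weak-field bleaching. For AgInSe₂ in toluene, the calculated dilute optimum is 0.14–0.15 esu·cm·s⁻¹, compared with the reported 0.04 esu·cm·s⁻¹.

**References**

1. H. I. Elim, W. Ji, M.-T. Ng, and J. J. Vittal, arXiv:0710.5573 (2007).
2. D. Stroud and P. M. Hui, Phys. Rev. B **37**, 8719 (1988).
3. J. E. Sipe and R. W. Boyd, Phys. Rev. A **46**, 1614 (1992).
4. R. W. Boyd and J. E. Sipe, J. Opt. Soc. Am. B **11**, 297 (1994).
5. D. C. Kohlgraf-Owens and P. G. Kik, Opt. Express **17**, 15032 (2009).
6. S. Zanotto, F. Morichetti, and A. Melloni, arXiv:1810.03451.
7. G. W. Milton, "Modelling the properties of composites by laminates," in *Homogenization and Effective Moduli of Materials and Media* (Springer, 1986).
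8. D. Faraco, Ann. Inst. H. Poincaré Anal. Non Linéaire **20**, 889 (2003).
9. K. Astala, Acta Math. **173**, 37 (1994); F. Leonetti and V. Nesi, J. Math. Pures Appl. **76**, 109 (1997).
10. A. Agazzi *et al.*, arXiv:2609.28311 (2026).
11. D. L. Burkholder, Astérisque **157–158**, 75 (1988); A. Baernstein II and S. J. Montgomery-Smith, in *Complex Analysis and Differential Equations* (Uppsala University, 1999), p. 92.
12. K. Domelevo and S. Petermichl, arXiv:2612.35448 (2026).
13. M. Briane, Adv. Math. Sci. Appl. **4**, 357 (1994); G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002), Chap. 9.

**Table 1.** FOM of dilute AgInSe₂ structures, scaled from the measurement of Ref. 1 by Eq. (4), and of the two best materials tabulated there.

| Structure | Host | $m_4/m_2$ | FOM (esu·cm·s⁻¹) |
|---|---|---|---|
| Random NRs, aspect ratio 3.5 | toluene | 0.444 | 0.04 (measured) |
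| Spheres | toluene | 0.333 | 0.03 |
| Straight rods | toluene | 1 | 0.09 |
| **Optimal necked structure** | toluene | **1.56–1.69** | **0.14–0.15** |
| Eq. (21), $N=2$ | air | 3.9 | 0.24 |
| Eq. (21), $N=7$ | air | 47 | 2.8 |
| Eq. (21), $N=16$ | air | $3.2\times10^3$ | $2.0\times10^2$ |
| Single-walled carbon nanotubes | | | 2.4 (quoted in Ref. 1) |
| InGaAs/AlAs/AlAsSb | | | 174 (quoted in Ref. 1) |
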